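\documentclass[leqno]{report}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\defof}[1]{\textbf{#1}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\pp{\mathfrak{p}}
\def\nn{\mathfrak{n}}
\def\gl{\mathfrak{gl}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}

\title{Secant Varieties of a Curve Times Two Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

Take vector spaces $A,B,C$ of dimensions $a,b,c$ and a curve $\Gamma\subseteq\P(A)$, and try to write a tensor in $A\otimes B\otimes C$ as a sum of $r$ terms $x\otimes y\otimes z$ with every $x$ on $\Gamma$. The closure of the set of tensors for which this can be done is the $r$'th \defof{secant variety} $\sigma_r(X)$ of the Segre product
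\[X=\Gamma\times\P(B)\times\P(C).\]
Counting parameters predicts that its codimension is $\max\{0,\,abc-r(b+c)\}$, and $\sigma_r(X)$ is called \defof{defective} if the codimension is larger. When $\Gamma$ is a rational normal curve, these sums are the tensor decompositions with a Vandermonde factor that are used in signal processing \cite{sdl}.

We would like a list of all the defective cases, for all curves. With only one projective space, that is, when $b=1$, the list is empty. This follows from a theorem of Chiantini and Ciliberto \cite{cccurves}; see also \cite{bl}. With two projective spaces it is no longer empty. There are the usual ``unbalanced'' examples \cite{aop,bl}, in which $r$ is smaller than one of $b$ and $c$, and Abo and Brambilla \cite{ab} found infinite families of further examples in which $\Gamma$ is a rational normal curve.

The general tools for proving nondefectivity don't tell us whether there are more. The bounds of Blomenhofer and Casarotti \cite{bc} need a group acting irreducibly on the ambient space. The theorems on products in \cite{bbm} need the new factor to be embedded in degree at least two. The splitting method of Strassen, Lickteig, and Abo, Ottaviani and Peterson \cite{strassen,lickteig,aop} does apply, but splitting all the way down can leave $\min\{b,c\}-1$ consecutive values of $r$ undecided. These lie just where $\sigma_r(X)$ is expected to fill the ambient space.

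This paper gives the complete list (Theorem \ref{thm:classification}). The main new statement is that \emph{if $\Gamma$ is any irreducible nondegenerate curve other than a rational normal curve, then $\sigma_r(X)$ has the expected dimension for every $r\ge\max\{b,c\}$}. The curve can have any degree, any genus and any singularities, and it doesn't have to be linearly normal or general in moduli. So the examples above are the only ones. We also get the exact dimension in the defective cases, the generic rank, and generic uniqueness of decompositions up to one step below the parameter count.

If $\Gamma$ is replaced by a variety of higher dimension, we only determine the generic rank up to an error that is independent of $b$ and $c$ (Corollary \ref{cor:higher}). In particular, we do not prove the conjectured classification of defective Segre varieties in \cite{aop}.

The proof has three steps. First we split $B$ and $C$ in the order dictated by the Euclidean algorithm, as in Atiyah's classification of bundles on an elliptic curve \cite{atiyah}. This leaves one family of square linear systems. Next we show that if such a system were singular, its tangency conditions could be pulled apart into simpler conditions and it would stay singular. The differentiation used there is a form of Terracini's argument about contact loci \cite{ccweak}. Finally we move the simpler conditions onto two hyperplane sections of $\Gamma$, where the system is governed by the coadjoint action of a Frobenius Lie algebra studied by Elashvili \cite{elashvili}. The same matrix problem is known to describe simple bundles on a cuspidal cubic \cite{bd,bh}.

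We work over $\C$. Throughout, $a\ge2$, and $\Gamma\subseteq\P(A)$ is an irreducible curve that lies in no hyperplane. Points of $\Gamma$ are always smooth points, and we use the same letter for a point and a vector representing it. For $x\in\Gamma$, we write $x'$ for the derivative at $x$ of a local parametrization, so that $x$ and $x'$ span the tangent line.

We will use two classical facts about curves; see \cite[Ch.~III]{acgh}. The degree of $\Gamma$ is at least $a-1$, with equality only for a rational normal curve. And a general hyperplane meets $\Gamma$ transversely in $\deg\Gamma$ points, any $a-1$ of which are linearly independent.

We will also use Terracini's lemma, which says that the tangent space to $\sigma_r(X)$ at a general point is the span of the tangent spaces to $X$ at $r$ general points. The affine tangent space to $X$ at $x\otimes y\otimes z$ is
\[x\otimes y\otimes C\;+\;x\otimes B\otimes z\;+\;\C\cdot x'\otimes y\otimes z,\]
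which has dimension $b+c$. So the codimension of $\sigma_r(X)$ is the dimension of the space of trilinear forms on $A\times B\times C$ that vanish on $r$ general subspaces of this shape.

\chapter{Interpolation Patterns}
\section{Patterns}

Our induction will break tangent spaces into pieces, so we begin by naming the pieces. The curve $\Gamma$ stays fixed, while $B$ and $C$ will change.

\begin{defns}
Let $h$ be an unknown trilinear form on $A\times B\times C$, and let $x\in\Gamma$, $y\in\P(B)$ and $z\in\P(C)$.
\begin{enumerate}
\item The \defof{left point} $(x,y)$ imposes the $c$ equations $h(x,y,\cdot)=0$.
\item The \defof{right point} $(x,z)$ imposes the $b$ equations $h(x,\cdot,z)=0$.
\item The \defof{weak point} $(x,y,z)$ imposes both of these. They have the equation $h(x,y,z)=0$ in common, so this is $b+c-1$ equations.
\item The \defof{tangent point} $(x,y,z)$ imposes the equations of the weak point together with $h(x',y,z)=0$, for a total of $b+c$.
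\end{enumerate}
\end{defns}

\begin{defn}
A \defof{pattern} $\Pi$ consists of dimensions $b,c\ge1$ together with a number of left points, a number of right points and a number of tangent points. Its \defof{size} is $b+c$. A \defof{configuration} is a choice of positions for the points, which don't have to be distinct. We write $d(\Pi)$ for the smallest dimension of the solution space of a configuration.

Let $p$ be the number of points that have a $y$ (left and tangent points), and let $q$ be the number that have a $z$ (right and tangent points). The number of unknowns minus the number of equations is
\[\chi(\Pi)=abc-pc-qb.\]
We always have $d(\Pi)\ge\max\{0,\chi(\Pi)\}$, and we call $\Pi$ \defof{regular} if equality holds.

If $\Pi$ has a tangent point, we write $\Pi^w$ for the result of replacing one tangent point by a weak point, and define $d(\Pi^w)$ in the same way.
\end{defn}

The configurations of a pattern form an irreducible variety, and the value $d(\Pi)$ is attained on a dense open subset of it. If $\Pi$ consists of $r$ tangent points and nothing else, then $d(\Pi)$ is the codimension of $\sigma_r(X)$.

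\begin{lem}
\label{lem:base}
Every pattern with $b=c=1$ is regular.
\end{lem}
\begin{proof}
Here $h$ is a linear form on $A$. A left or right point asks it to vanish at $x$, and a tangent point asks it to vanish at $x$ and $x'$. Add the points one at a time, and let $W\subseteq A^*$ be the current solution space. If $W\ne0$, a general $x$ imposes one condition on $W$, since $\Gamma$ lies in no hyperplane. If $\dim W\ge2$, the ratio of two independent elements of $W$ is nonconstant on $\Gamma$. It therefore has nonzero derivative at a general $x$, and $x$ and $x'$ impose two conditions.
\end{proof}

\section{Splitting Patterns}

The following is the splitting method of \cite{strassen,lickteig,aop}, written in our notation.

\begin{cons}
\label{cons:split}
Write $c=c_1+c_2$ with $c_1,c_2\ge1$, and divide the $q$ points of $\Pi$ that have a $z$ into two groups, of sizes $q_1$ and $q_2$. Let $\Pi_i$ be the pattern with dimensions $b,c_i$ in which only the points of the $i$'th group keep their $z$. That is, the tangent points of the other group become left points, and the right points of the other group disappear. Then
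\[\chi(\Pi_i)=(ab-p)c_i-q_ib,\qquad\chi(\Pi)=\chi(\Pi_1)+\chi(\Pi_2).\]
We can split $b$ in the same way, exchanging left and right.
\end{cons}

\begin{lem}
\label{lem:split}
We have $d(\Pi)\le d(\Pi_1)+d(\Pi_2)$. In particular, if $\Pi_1$ and $\Pi_2$ are regular and $\chi(\Pi_1)\chi(\Pi_2)\ge0$, then $\Pi$ is regular. If the second group contains a tangent point, then also $d(\Pi^w)\le d(\Pi_1)+d(\Pi_2^w)$.
\end{lem}
\begin{proof}
Write $C=C_1\oplus C_2$ with $\dim C_i=c_i$, and consider the configurations in which $z\in C_i$ for each point of the $i$'th group. For these, $h$ is a solution exactly when its restriction to each $A\times B\times C_i$ is a solution of the resulting configuration of $\Pi_i$. Such configurations form an irreducible variety which maps onto the variety of configurations of each $\Pi_i$. So a general one attains $d(\Pi_1)$ and $d(\Pi_2)$ simultaneously.

The proof for $\Pi^w$ is the same: a weak point in the second group is a left point for $C_1$ and a weak point for $C_2$.
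\end{proof}

Let's see what this says about secant varieties if we split as far as we can. Given $r\ge1$, write
\[r=\beta b+b_1=\gamma c+c_1,\qquad 0\le b_1<b,\quad 0\le c_1<c,\]
and set $b_0=b-b_1$ and $c_0=c-c_1$. This notation will be in force until the end of Chapter \ref{ch:defective}.

\begin{defn}
We call $r$ \defof{exceptional} if $b_1>0$, $c_1>0$ and $\beta+\gamma=a-1$.
\end{defn}

\begin{prop}
\label{prop:window}
If $r$ is not exceptional, then $\sigma_r(X)$ is not defective. If $r$ is exceptional, then $abc-r(b+c)=b_0c_0-b_1c_1$, and the codimension of $\sigma_r(X)$ is at most $b_0c_0$.
\end{prop}
\begin{proof}
Split $C$ into lines, and then split $B$ into lines, each time dividing the $r$ points as evenly as possible. For each $i,j\in\{0,1\}$ we get $b_ic_j$ patterns of size $2$ with
\[\chi=a-\beta-\gamma-i-j.\]
They are regular by Lemma \ref{lem:base}. Positive and negative values of $\chi$ both occur only when $r$ is exceptional. In that case $b_0c_0$ of the values are $1$, $b_1c_1$ of them are $-1$, and the rest are $0$. Now apply Lemma \ref{lem:split}.
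\end{proof}

For example, if $b=c=n$ and $a$ is odd, the exceptional values are all the $r$ with $(a-1)n/2<r<(a+1)n/2$. The parameter count says that $\sigma_r(X)$ should start to fill the ambient space in the middle of this range.

\chapter{The Defective Cases}
\label{ch:defective}

There are two situations in which the bound $b_0c_0$ is attained. The first is the unbalanced one, and the lower bound on the codimension in the second is due to Abo and Brambilla \cite[Section 3]{ab}. We include short proofs of both.

\begin{prop}
\label{prop:defective}
Suppose that $b\le c$ and $r$ is exceptional. If $r<c$, or if $\Gamma$ is a rational normal curve, then $\sigma_r(X)$ has codimension $b_0c_0$ and is defective.
\end{prop}
\begin{proof}
Since $b_0c_0>\max\{0,\,b_0c_0-b_1c_1\}$, Proposition \ref{prop:window} reduces us to showing that the codimension is at least $b_0c_0$.

If $r<c$, then $\gamma=0$ and $\beta=a-1$, so $b_0=ab-r$ and $c_0=c-r$. Every point of $\sigma_r(X)$ has rank at most $r$ as an $ab\times c$ matrix, and those matrices have codimension $(ab-r)(c-r)$.

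Now let $\Gamma$ be a rational normal curve, so that $A^*=H^0(\P^1,\OO(a-1))$. Take $r$ general tangent points $(x_j,y_j,z_j)$. Let $\mathcal B\subseteq B^*\otimes\OO$ be the sheaf of sections whose value at each $x_j$ kills $y_j$, and define $\mathcal C\subseteq C^*\otimes\OO$ in the same way using the $z_j$. Then
\[\mathcal B\cong\OO(-\beta)^{b_0}\oplus\OO(-\beta-1)^{b_1},\qquad
\mathcal C\cong\OO(-\gamma)^{c_0}\oplus\OO(-\gamma-1)^{c_1}.\]
Indeed, this holds when the $y_j$ and $z_j$ are spread evenly over bases, and being balanced is an open condition on bundles on $\P^1$.

Near $x_j$, a section of $\mathcal B\otimes\mathcal C\otimes\OO(a-1)$ is a sum of products $f\otimes g$ in which the functions $f(y_j)$ and $g(z_j)$ both vanish at $x_j$. So it satisfies all the equations of the tangent point. Since $\beta+\gamma=a-1$, this bundle has $b_0c_0$ independent global sections.
\end{proof}

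The smallest case already suggests that the rational normal curve is special.

\begin{exmp}
Take $a=3$, $b=c=2$ and $r=3$. A general tensor gives an injection $A^*\to B\otimes C$, and the points that go to matrices of rank one form a conic $Q\subset\P(A^*)$. In a decomposition with three terms, $x_1,x_2,x_3$ is a basis of $A$ whose dual basis lies on $Q$. So, thinking of $\Gamma$ as a family of lines in $\P(A^*)$, a decomposition is a triangle inscribed in $Q$ whose sides belong to $\Gamma$.

If $\Gamma$ is a conic, this is the setting of Poncelet's porism, and a general $Q$ has no such triangle. Theorem \ref{thm:regular} will show that for every other $\Gamma$, a general $Q$ does have one.
\end{exmp}

\chapter{Regularity for Every Other Curve}

\begin{defn}
A pattern is \defof{admissible} if $p\ge b$ and $q\ge c$.
\end{defn}

\begin{thm}
\label{thm:regular}
If $\Gamma$ is not a rational normal curve, then every admissible pattern is regular.
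\end{thm}

The proof is at the end of the chapter, after the lemmas for each of its three steps. The hypothesis on $\Gamma$ is needed only for the third.

\section{The Euclidean Algorithm}

Splitting loses information only when the two values of $\chi$ have opposite signs. This can almost always be avoided.

\begin{defn}
An admissible pattern is \defof{critical} if $b=c\ge2$, $\chi=0$ and $\gcd(q,c)=1$.
\end{defn}

\begin{lem}
\label{lem:euclid}
Let $\Pi$ be admissible, with $b\le c$ and $c\ge2$. Then $\Pi$ can be split into admissible patterns $\Pi_1$ and $\Pi_2$ so that one of the following holds:
\begin{enumerate}
\item $\chi(\Pi_1)\chi(\Pi_2)\ge0$.
\item $\Pi$ is critical, $\chi(\Pi_1)=1$ and $\chi(\Pi_2)=-1$.
\end{enumerate}
If $\Pi$ has a tangent point, we can put it in whichever group we like.
\end{lem}
\begin{proof}
Write $\chi_i=\chi(\Pi_i)$. If $\gcd(q,c)>1$, we can split so that $q_1/c_1=q_2/c_2=q/c$. Both parts are admissible and $\chi_i=\chi(\Pi)c_i/c$, so (1) holds.

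Suppose $\gcd(q,c)=1$, so that $q>c$. Choose $c_1$ and $q_1$ with $0<c_1<c$ and $qc_1-q_1c=1$, and set $c_2=c-c_1$ and $q_2=q-q_1$. Then
\[q_1c=qc_1-1\ge(c+1)c_1-1\ge cc_1,\]
so $q_1\ge c_1$. We also have $q_2c_1-q_1c_2=1$, so $q_2/c_2>q_1/c_1\ge1$. Both parts are therefore admissible, and
\[c_2\chi_1-c_1\chi_2=b(q_2c_1-q_1c_2)=b.\]
If $\chi_1\chi_2<0$, this forces $\chi_1\ge1$ and $\chi_2\le-1$, and so $b\ge c_1+c_2=c$. Since $b\le c$, we must have $b=c$, $\chi_1=1$ and $\chi_2=-1$, which is (2).

The last statement holds because we have prescribed only the sizes of the groups, and both sizes are positive.
\end{proof}

When there is exactly one equation too many, we will need to know that we can drop the derivative equation at a tangent point.

\begin{lem}
\label{lem:weak}
Suppose that every admissible pattern of size less than $N$ is regular. Let $\Pi$ be an admissible pattern of size at most $N$ which has a tangent point and has $\chi(\Pi)=-1$. Then $d(\Pi^w)=0$.
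\end{lem}
\begin{proof}
We use induction on the size. If $b=c=1$, a weak point is the same thing as a left point. So $\Pi^w$ is a pattern with $\chi=0$, and Lemma \ref{lem:base} applies.

Otherwise, by symmetry, we may assume $b\le c$ and $c\ge2$. Since $\Pi$ isn't critical, Lemma \ref{lem:euclid} splits it into admissible parts whose values of $\chi$ are $0$ and $-1$. Number them so that $\chi(\Pi_2)=-1$, and put the tangent point in the second group. Then $d(\Pi_1)=0$ by hypothesis and $d(\Pi_2^w)=0$ by induction, so $d(\Pi^w)=0$ by Lemma \ref{lem:split}.
\end{proof}

\section{Pulling a Tangent Point Apart}

A tangent point is a limit of a left point and a right point that collide. Semicontinuity therefore lets us pass from regularity with the tangent point to regularity with the two separate points. We need to go in the other direction.

\begin{lem}
\label{lem:slide}
Let $\Pi$ be a pattern with a tangent point, and suppose that $\chi(\Pi)=0$ and $d(\Pi^w)=1$. Let $\Pi'$ be obtained by replacing one tangent point with a left point and a right point. If $\Pi'$ is regular, then so is $\Pi$.
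\end{lem}
\begin{proof}
Suppose $\Pi$ is not regular, so that every configuration of $\Pi$ has a nonzero solution. We'll show that the same is true of $\Pi'$.

Fix general positions for all the points except the chosen tangent point, and let $W$ be their solution space. For general $(x,y,z)$, the $abc-1$ equations of $\Pi^w$ are independent. So $\dim W=b+c$, and the weak point $(x,y,z)$ cuts $W$ down to a line.

We work in a small analytic open set of such $(x,y,z)$. Write $x=x(s)$ for a local parameter $s$. Normalize $y$ and $z$ to lie in affine hyperplanes not through the origin, parallel to subspaces $B'\subset B$ and $C'\subset C$. Choose a generator $h=h_{s,y,z}\in W$ of the line that depends holomorphically on $(s,y,z)$. The tangent point also has a nonzero solution in $W$, and it has to be a multiple of $h$. So, identically in $(s,y,z)$,
\begin{equation}
\label{eq:identities}
h(x,y,\cdot)=0,\qquad h(x,\cdot,z)=0,\qquad h(x',y,z)=0.
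\end{equation}

The space $x\otimes y\otimes C+x\otimes B\otimes z$ maps isomorphically onto the hyperplane $h^\perp\subset W^*$, and $x'\otimes y\otimes z$ maps into that hyperplane. So there are unique $\lambda\in\C$, $u\in B'$ and $w\in C'$, depending holomorphically on $(s,y,z)$, such that every element of $W$ vanishes on
\begin{equation}
\label{eq:relation}
(x'+\lambda x)\otimes y\otimes z+x\otimes u\otimes z+x\otimes y\otimes w.
\end{equation}

Differentiate \eqref{eq:identities} with respect to $y$ in a direction $\eta\in B'$. The derivative $\dot h$ of $h$ lies in $W$ and satisfies
\[\dot h(x,y,\cdot)=-h(x,\eta,\cdot),\qquad \dot h(x,\cdot,z)=0,\qquad \dot h(x',y,z)=-h(x',\eta,z).\]
Evaluating $\dot h$ on \eqref{eq:relation} gives $h(x',\eta,z)+h(x,\eta,w)=0$. By \eqref{eq:identities} this also holds for $\eta=y$, so it holds for all $\eta\in B$. Differentiating with respect to $z$ gives the symmetric statement, so we have
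\begin{equation}
\label{eq:firstorder}
h(x',\cdot,z)+h(x,\cdot,w)=0,\qquad h(x',y,\cdot)+h(x,u,\cdot)=0.
\end{equation}

Let $\xi$ be the holomorphic vector field with components $(1,u,w)$ in the coordinates $(s,y,z)$. Differentiating the first two identities in \eqref{eq:identities} along $\xi$ and using \eqref{eq:firstorder}, we get
\[(\xi h)(x,y,\cdot)=0,\qquad(\xi h)(x,\cdot,z)=0.\]
So $\xi h\in W$ satisfies the equations of the weak point, and it is a multiple of $h$. This means that the line $\C h$ is constant along the integral curves of $\xi$.

Write $(s+t,y(t),z(t))$ for the integral curve starting at $(s,y,z)$. We have shown that the single form $h_{s,y,z}$ satisfies both the left point $(x(s+t),y(t))$ and the right point $(x(s),z)$. The map
\[(s,y,z,t)\longmapsto\big((s+t,\,y(t)),\ (s,z)\big)\]
has differential $(ds+dt,\ dy+u\,dt,\ ds,\ dz)$ at $t=0$, which is invertible. So there is a nonempty analytic open set of pairs, each made of a left point and a right point, that have a common nonzero solution in $W$.

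Having a nonzero solution is a Zariski closed condition, so every such pair has one. The other points were in general position, so every configuration of $\Pi'$ has a nonzero solution. Since $\chi(\Pi')=0$, the pattern $\Pi'$ is not regular.
\end{proof}

\section{Critical Patterns and Hyperplane Sections}

We are left with critical patterns that have only left and right points. For these we will write down a special configuration that has many solutions, and then show that a small deformation removes all of them. The test we use is standard.

\begin{lem}
\label{lem:perturb}
Let $L(t)$ be a holomorphic family of square matrices. If $L'(0)$ induces an isomorphism from $\ker L(0)$ to $\operatorname{coker}L(0)$, then $L(t)$ is invertible for small $t\ne0$.
\end{lem}
\begin{proof}
Choose bases in which $L(0)=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. The induced map is then the lower right block $K$ of $L'(0)$. If $K$ is $m\times m$, then $\det L(t)=t^m\det K+O(t^{m+1})$.
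\end{proof}

For $n=l+k$, let $\pp(l,k)\subset\gl_n$ be the space of block upper triangular matrices whose diagonal blocks have sizes $l$ and $k$, in that order. Let $\nn(l,k)$ be the subspace where both diagonal blocks vanish. Note that $\pp(l,k)$ and $\gl_n/\nn(l,k)$ have the same dimension. The first part of the next lemma is Elashvili's theorem that $\pp(l,k)\cap\mathfrak{sl}_n$ is a Frobenius Lie algebra \cite{elashvili}.

\begin{lem}
\label{lem:frobenius}
Let $k,l\ge1$ be coprime, and write $\pp=\pp(l,k)$ and $\nn=\nn(l,k)$.
\begin{enumerate}
\item For general $M\in\gl_n$, the only $F\in\pp$ with $[M,F]\in\nn$ are the scalar matrices.
\item There are block lower triangular matrices $M$ and $N$, whose diagonal blocks are diagonal matrices, such that $F\mapsto MF-FN$ is an isomorphism $\pp\to\gl_n/\nn$.
\end{enumerate}
\end{lem}
\begin{proof}
The condition in (1) is open and depends only on $M$ modulo $\nn$, so we just need one example. Write
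\[M=\begin{pmatrix}S_0&0\\P&S_1\end{pmatrix},\qquad F=\begin{pmatrix}V_0&U\\0&V_1\end{pmatrix}.\]
Then $[M,F]\in\nn$ means that
\[PV_0=V_1P,\qquad[S_1,V_1]+PU=0,\qquad[S_0,V_0]-UP=0.\]
We use induction on $n$. If $k=l=1$, take $P=1$. Otherwise, reflecting matrices in the antidiagonal if necessary, we may assume $k>l$. Take $S_0=0$ and $P=\left(\begin{smallmatrix}I_l\\0\end{smallmatrix}\right)$.

The first equation says that $V_1\in\pp(l,k-l)$ and that its upper left block is $V_0$. The second says that the last $k-l$ rows of $[S_1,V_1]$ vanish and that its first $l$ rows are $-U$. The third then says that the upper left block of $[S_1,V_1]$ vanishes. So $[S_1,V_1]\in\nn(l,k-l)$. By induction we can choose $S_1$ so that this forces $V_1$ to be scalar. Then $U=0$ and $F$ is scalar.

For (2), take a general block lower triangular $M$. After conjugating by a block diagonal matrix, we may assume that its diagonal blocks are diagonal. By (1), the map $F\mapsto[M,F]$ from $\pp$ to $\gl_n/\nn$ has kernel $\C I$, so its image is the whole hyperplane of elements of trace zero. This hyperplane doesn't contain $I$. By Lemma \ref{lem:perturb}, $F\mapsto[M,F]-\epsilon F$ is invertible for small $\epsilon\ne0$, and we take $N=M+\epsilon I$.
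\end{proof}

\begin{lem}
\label{lem:critical}
If $\Gamma$ is not a rational normal curve, every critical pattern without tangent points is regular.
\end{lem}
\begin{proof}
Write $b=c=n$. We have $p+q=an$, both $p$ and $q$ are at least $n$, and both are prime to $n$. So
\[p=\beta n+k,\qquad q=\gamma n+l,\]
where $k,l\ge1$ are coprime, $k+l=n$, $\beta,\gamma\ge1$ and $\beta+\gamma=a-1$.

\medskip\noindent\emph{Choosing points on the curve.}
Since $\Gamma$ is not a rational normal curve, a general hyperplane section has at least $a$ points. Consider the ordered $a$-tuples of distinct points in such sections. They form a finite cover of an open subset of $\P(A^*)$. Let $Z$ be one of its irreducible components, which has dimension $a-1$. Any $a-1$ points of a tuple determine the hyperplane, so every coordinate projection $Z\to\Gamma^{a-1}$ has finite fibers and is dominant.

Take a general pair of tuples from $Z$. Then any collection that uses at most $a-1$ points from each tuple is a general collection of points of $\Gamma$, so any $a$ or fewer of its members are independent. Divide the first tuple as $D_1\sqcup E_0$ and the second as $D_0\sqcup E_1$, where
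\[\#D_i=\beta+i,\qquad\#E_j=\gamma+j.\]
Choose points $d_i\in D_i$ and $e_j\in E_j$. Because $\beta+1$ and $\gamma+1$ are both at most $a-1$, we have the following.
\begin{itemize}
\item $D_0\cup E_0$ is independent and spans a hyperplane $f=0$, with $f(d_1)\ne0$ and $f(e_1)\ne0$.
\item $D_1\cup E_0$ spans a hyperplane $g_1=0$ transverse to $\Gamma$, with $g_1(e_1)\ne0$.
\item $D_0\cup E_1$ spans a hyperplane $g_0=0$ transverse to $\Gamma$, with $g_0(d_1)\ne0$.
\item $D_1\cup E_1$ spans $A$.
\end{itemize}
Each of the last three sets satisfies exactly one linear relation up to scale, and all the coefficients of that relation are nonzero.

\medskip\noindent\emph{The special configuration.}
Write $B=B_0\oplus B_1$ and $C=C_0\oplus C_1$, where
\[\dim B_0=\dim C_1=l,\qquad\dim B_1=\dim C_0=k,\]
and choose a basis of each summand. As left points, take all $(x,y)$ with $x\in D_i$ and $y$ a basis vector of $B_i$, for $i=0,1$. As right points, take all $(x,z)$ with $x\in E_j$ and $z$ a basis vector of $C_j$, for $j=0,1$. There are $\beta l+(\beta+1)k=p$ left points and $\gamma k+(\gamma+1)l=q$ right points.

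Think of the restriction of $h$ to $A\times B_i\times C_j$ as a matrix $h_{ij}$ of linear forms on $A$. The equations of the configuration are given by the square linear map
\[L(0):\ h\longmapsto\big(h_{ij}(x)\big)_{i,j\in\{0,1\},\ x\in D_i\cup E_j}.\]
Its kernel consists of the forms with
\[h_{00}=fU,\qquad h_{10}=g_1V_1,\qquad h_{01}=g_0V_0,\qquad h_{11}=0,\]
where $U$, $V_1$ and $V_0$ are constant matrices of sizes $l\times k$, $k\times k$ and $l\times l$. Its cokernel consists of one matrix for each of the blocks $(1,0)$, $(0,1)$ and $(1,1)$. The projection to the cokernel adds up the components in block $(i,j)$, weighted by the coefficients of the relation on $D_i\cup E_j$.

\medskip\noindent\emph{The deformation.}
Choose local parametrizations $d_i(t)$ and $e_j(t)$ of $\Gamma$ at the four marked points. Let $S_i$ be a diagonal matrix of size $\dim B_i$, let $T_j$ be a diagonal matrix of size $\dim C_j$, and let $P$ and $Q$ be $k\times l$ matrices. We move the points as follows.
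\begin{itemize}
\item In the left point made of $d_i$ and the $\mu$'th basis vector of $B_i$, replace $d_i$ by $d_i(t(S_i)_{\mu\mu})$. If $i=1$, also add to the basis vector $t$ times the $\mu$'th row of $P$, regarded as a vector in $B_0$.
\item In the right point made of $e_j$ and the $\nu$'th basis vector of $C_j$, replace $e_j$ by $e_j(t(T_j)_{\nu\nu})$. If $j=1$, also add to the basis vector $t$ times the $\nu$'th column of $Q$, regarded as a vector in $C_0$.
\end{itemize}
All the other points stay where they are. Let $L(t)$ be the resulting linear map. The only components of $L'(0)h$ that can be nonzero are
\[
\begin{array}{ll}
S_0\,h_{0j}(d_0')&\text{at $d_0$, in block $(0,j)$},\\[2pt]
S_1\,h_{1j}(d_1')+P\,h_{0j}(d_1)&\text{at $d_1$, in block $(1,j)$},\\[2pt]
h_{i0}(e_0')\,T_0&\text{at $e_0$, in block $(i,0)$},\\[2pt]
h_{i1}(e_1')\,T_1+h_{i0}(e_1)\,Q&\text{at $e_1$, in block $(i,1)$}.
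\end{array}
\]
So the induced map from the kernel to the cokernel sends $(U,V_1,V_0)$ to the three matrices
\begin{gather*}
\kappa_1S_1V_1+\kappa_2V_1T_0+\kappa_3PU,\\
\kappa_4S_0V_0+\kappa_5V_0T_1+\kappa_6UQ,\\
\kappa_7PV_0+\kappa_8V_1Q.
\end{gather*}
Here $\kappa_1,\ldots,\kappa_8$ are, in order, the numbers
\[g_1(d_1'),\ \ g_1(e_0'),\ \ f(d_1),\ \ g_0(d_0'),\ \ g_0(e_1'),\ \ f(e_1),\ \ g_0(d_1),\ \ g_1(e_1),\]
each multiplied by a coefficient of one of the three relations. The four that involve derivatives are nonzero by transversality, and we saw above that the other four are nonzero.

The values of these constants don't matter. We can rescale $V_0$ and $V_1$ to get $\kappa_7=1$ and $\kappa_8=-1$. We can then rescale the first two outputs to get $\kappa_3=1$ and $\kappa_6=-1$. The remaining constants can be absorbed into the matrices $S_i$ and $T_j$, which are still ours to choose. The three outputs become
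\[S_1V_1-V_1T_0+PU,\qquad S_0V_0-V_0T_1-UQ,\qquad PV_0-V_1Q.\]
These are the lower right, upper left and lower left blocks of $MF-FN$, where
\[F=\begin{pmatrix}V_0&U\\0&V_1\end{pmatrix},\qquad
M=\begin{pmatrix}S_0&0\\P&S_1\end{pmatrix},\qquad
N=\begin{pmatrix}T_1&0\\Q&T_0\end{pmatrix}.\]
By Lemma \ref{lem:frobenius}(2), we can choose $M$ and $N$ so that this map is an isomorphism. By Lemma \ref{lem:perturb}, $L(t)$ is then invertible for small $t\ne0$. We have found a configuration with no nonzero solution, so the pattern is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
We use induction on the size, starting from Lemma \ref{lem:base}. Let $\Pi$ be admissible, and assume that all smaller admissible patterns are regular. By symmetry we may take $b\le c$ and $c\ge2$. Split $\Pi$ as in Lemma \ref{lem:euclid}. In case (1), $\Pi$ is regular by Lemma \ref{lem:split}.

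In case (2), $\Pi$ is critical. We use a second induction, on the number of tangent points, keeping $b,c,p,q$ fixed. If there are no tangent points, Lemma \ref{lem:critical} applies. Otherwise, put a tangent point in the second group. We have $d(\Pi_1)=1$ by the first induction and $d(\Pi_2^w)=0$ by Lemma \ref{lem:weak}, so $d(\Pi^w)\le1$ by Lemma \ref{lem:split}. Since $\Pi^w$ has only $abc-1$ equations, $d(\Pi^w)=1$.

The pattern $\Pi'$ of Lemma \ref{lem:slide} has the same $b,c,p,q$ as $\Pi$ and one fewer tangent point, so it is regular. That lemma now shows that $\Pi$ is regular.
\end{proof}

\chapter{Dimensions, Generic Ranks and Uniqueness}

We can now give the dimension of every secant variety of $X$.

\begin{thm}
\label{thm:classification}
Let $\Gamma\subseteq\P^{a-1}$ be an irreducible nondegenerate curve, let $1\le b\le c$, and let $X=\Gamma\times\P^{b-1}\times\P^{c-1}\subseteq\P^{abc-1}$. For $r\ge1$, set $\beta=\lfloor r/b\rfloor$ and $\gamma=\lfloor r/c\rfloor$. Then $\sigma_r(X)$ is defective if and only if one of the following holds:
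\begin{enumerate}
\item $(a-1)b<r<\min\{ab,c\}$.
\item $\Gamma$ is a rational normal curve, neither $b$ nor $c$ divides $r$, and $\beta+\gamma=a-1$.
\end{enumerate}
In both cases its codimension is $\big((\beta+1)b-r\big)\big((\gamma+1)c-r\big)$.
\end{thm}
\begin{proof}
Condition (1) says that $r$ is exceptional and $r<c$. Condition (2) says that $r$ is exceptional and $\Gamma$ is a rational normal curve. Proposition \ref{prop:defective} handles these cases, and Proposition \ref{prop:window} handles every $r$ that isn't exceptional.

In the remaining case, $\Gamma$ is not a rational normal curve and $r\ge c\ge b$. The pattern of $r$ tangent points is then admissible, so it is regular by Theorem \ref{thm:regular}.
\end{proof}

The \defof{generic rank} of a variety is the least $r$ for which its $r$'th secant variety is the whole ambient space.

\begin{cor}
\label{cor:rank}
Let $b\le c$. If $\Gamma$ is not a rational normal curve, the generic rank of $X$ is
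\[\left\lceil\frac{abc}{b+c}\right\rceil\ \text{ if }c\le(a-1)b,\qquad\min\{ab,c\}\ \text{ if }c>(a-1)b.\]
If $\Gamma$ is a rational normal curve, it is the least $r$ with $\lfloor r/b\rfloor+\lfloor r/c\rfloor\ge a$.
\end{cor}
\begin{proof}
Suppose $\Gamma$ is not a rational normal curve. If $c\le(a-1)b$, no secant variety is defective. If $c>(a-1)b$, we need at least $r=\min\{ab,c\}$ terms, since that is the rank of a general $ab\times c$ matrix. For this $r$ we have $r(b+c)\ge abc$, and $\sigma_r(X)$ is not defective.

Now suppose $\Gamma$ is a rational normal curve. If $\beta+\gamma\ge a$, all the values of $\chi$ in the proof of Proposition \ref{prop:window} are at most $0$, so $\sigma_r(X)$ fills the space. If $\beta+\gamma<a$, then either $r$ is exceptional and $\sigma_r(X)$ is defective, or those values are nonnegative and not all zero. Either way the codimension is positive.
\end{proof}

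So for $b=c=n$ and $a$ odd, a general tensor needs $(a+1)n/2$ terms on the rational normal curve and only $\lceil an/2\rceil$ terms on any other curve.

For uniqueness we use a theorem of Massarenti and Mella \cite[Theorem 1.5]{mm}. Let $V\subset\P^N$ be an irreducible nondegenerate variety of dimension $m$ whose Gauss map is generically finite. Suppose that $(r+1)m+r\le N$ and that $\sigma_{r+1}(V)$ is not defective. Their theorem says that a general point of $\sigma_r(V)$ then lies on a unique $(r-1)$-plane spanned by $r$ points of $V$. We say that $V$ is \defof{$r$-identifiable}.

\begin{cor}
Suppose that $\Gamma$ is not a rational normal curve and that $2\le b\le c\le(a-1)b$. Then $X$ is $r$-identifiable whenever $1\le r\le\frac{abc}{b+c}-1$.
\end{cor}
\begin{proof}
The inequality is the one above, with $m=b+c-1$ and $N=abc-1$, and Theorem \ref{thm:classification} gives nondefectivity. It remains to check that the affine tangent space $T$ at $x\otimes y\otimes z$ determines the point. The smallest subspace $K\subseteq B\otimes C$ with $T\subseteq A\otimes K$ is $y\otimes C+B\otimes z$. Its annihilator is $y^\perp\otimes z^\perp$, which determines $y$ and $z$ because $b,c\ge2$. For $w\notin\C z$, the intersection $T\cap(A\otimes y\otimes w)$ is spanned by $x\otimes y\otimes w$, which determines $x$.
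\end{proof}

Finally, since Theorem \ref{thm:regular} asks so little of the curve, we can apply it to curves inside any other variety.

\begin{cor}
\label{cor:higher}
Let $Y\subseteq\P^{a-1}$ be irreducible and nondegenerate of dimension $e\ge2$, and let $b\le c\le(a-1)b$. The generic rank $g$ of $Y\times\P^{b-1}\times\P^{c-1}$ satisfies
\[\left\lceil\frac{abc}{b+c+e-1}\right\rceil\le g\le\left\lceil\frac{abc}{b+c}\right\rceil,\]
and the two bounds differ by at most $\lceil a(e-1)/4\rceil$.
\end{cor}
\begin{proof}
The lower bound is the parameter count. For the upper bound, cut $Y$ with $e-1$ general hypersurfaces of degree $a$. By Bertini's theorem the result is an irreducible curve of degree at least $a$. It is nondegenerate, because such hypersurfaces can be made to pass through $a$ general points of $Y$. It is therefore not a rational normal curve, and Corollary \ref{cor:rank} applies. The two fractions differ by less than $a(e-1)bc/(b+c)^2\le a(e-1)/4$.
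\end{proof}

When $Y$ is a Segre variety, $g$ is the ordinary generic rank of a tensor format. The error in Corollary \ref{cor:higher} stays bounded as two of the factors grow, whereas the error in the general bound of \cite{bc} grows like $b+c$.

\end{document}
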